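\documentclass[a4paper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\J}{\mathcal{J}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title[Non-fixation of the cooled $\pm J$ Ising model]{A short proof of
non-fixation for the stochastic Ising model with $\pm J$ interactions and
decreasing temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stochastic Ising model on a periodic graph, with i.i.d.\
interactions in $\{-1,+1\}$ and simultaneous flips of connected sets of at
most $k$ spins. Cerqueti and De Santis proved that, if the graph is
$k$-stable and the temperature is positive and fast decreasing to zero, then
a positive density of sites flips infinitely often. We give a short,
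self-contained proof of their theorem under the same hypotheses. It rests on
the observation that finitely many interactions can be changed while the
process is running, without changing the events of probability zero. The
argument also shows that on the cubic lattice $\mathbb{L}_d$, $d\geq 2$, the
conclusion holds for every positive temperature profile.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a Glauber-type dynamics for spins $\pm1$ on a periodic
graph $G=(V,E)$. Every connected set of at most $k$ sites may flip, at a rate
determined by the change in energy and by the temperature $T(t)$ at the
current time. The interactions are i.i.d.\ signs, positive with probability
$\alpha$, and the initial spins are i.i.d.\ signs, positive with probability
$\gamma$. The question is the following.
\begin{itemize}
\item[\textbf{(Q)}] \emph{Is the density $\rho_\I$ of the sites that flip
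infinitely often positive?}
\end{itemize}
In the terminology of Gandolfi, Newman and Stein \cite{GNS}, the cases
$\rho_\I=0$, $0<\rho_\I<1$ and $\rho_\I=1$ are the types $\mathcal F$,
$\mathcal M$ and $\I$.

For $k=1$, $\gamma=1/2$ and $T\equiv0$, the model on the square lattice is of
type $\I$ if $\alpha=1$, by \cite{NNS}, and of type $\mathcal M$ if
$\alpha\in(0,1)$, by \cite{GNS}. The latter proof uses planar contours and
leaves higher dimensions open. Ferromagnets on planar and one-dimensional
quasi-transitive graphs are treated in \cite{DL} and \cite{D26}.

The main result of Cerqueti and De Santis \cite[Theorem 2]{CDS} answers
\textbf{(Q)} on a class of graphs, called $k$-stable, which contains the
cubic lattices of all dimensions $d\ge2$. It says that $\rho_\I>0$ for
$\alpha\in(0,1)$ and $\gamma\in[0,1]$, provided that $T$ is positive and fast
decreasing to zero. Theirs is the only earlier proof known to us. It supposes
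that the spins fixate and alters the interactions in a ball, so that the
central spin can flip for ever at no cost. The main difficulty is that the
altered system has a different history from the original one. To handle this,
they run one system for each choice of interactions on the boundary of the
ball and select one of these systems at a late time, according to the state
of the original one. They then use auxiliary Poisson processes, in a short
time window, to erase a random set of discrepancies and to turn all the spins
of the ball to $+1$.

We keep their plan, but avoid this construction.
\begin{itemize}
\item[$(i)$] We alter the interactions at a late time $M$, instead of at time
$0$. The two systems then have the same history, and there is no discrepancy
to erase. This is legitimate because the time of the alteration does not
affect the null events (Lemma \ref{switch}).
\item[$(ii)$] We fit the interactions to the frozen spins, instead of driving
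the spins to $+1$. A single deterministic choice suffices
(Lemma \ref{cage}), and no flip has to be forced.
\end{itemize}
What remains is to compare two processes that start from the same
configuration and use the same randomness. This gives Theorem \ref{main},
which is the theorem of \cite{CDS}. Theorem \ref{cubic} is a by-product, which
appears to be new: on the cubic lattice no decay of $T$ is needed.

No result of \cite{CDS} is assumed, but the edge count in
Lemma \ref{cage}(b) is that of their Lemma 3, and the comparison of rates at
the boundary of the ball is also their idea. A spin kept in a tie by frozen
neighbours already appears in \cite{GNS}. Item $(ii)$ is an instance of the
gauge symmetry of spin glasses \cite{Toulouse}. Lemma \ref{switch} is an
elementary form of the classical change of measure for jump processes
\cite{Jacod}, in the spirit of the finite energy property \cite{NS}.

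\section{Definitions and basic facts}

The setting is that of \cite{CDS}.

\subsection{Graphs}

A \emph{$d$-graph} is a connected graph $G=(V,E)$, embedded in $\mathbb R^d$
and invariant under translation by $\Z^d$, with finite degrees $d_x$ and
finitely many vertices in each bounded region. An example is the cubic
lattice $\mathbb L_d$. We write $B_\ell(v)$ for the set of sites at graph
distance at most $\ell$ from $v$. For $A\subset V$, let $E(A)$ be the set of
edges with both endpoints in $A$, and $\Gamma_A$ the set of edges with exactly
one. Thus $\Gamma_v=\Gamma_{\{v\}}$ consists of the edges at $v$. Finally,
$\A_k$ is the family of nonempty connected sets of at most $k$ sites.

\subsection{Hamiltonian}

Take interactions $\J=(J_e)\in\{-1,+1\}^E$ and a configuration
$\eta\in\{-1,+1\}^V$. An edge $e=\{x,y\}$ is \emph{satisfied} if
$J_e\eta_x\eta_y=+1$, and \emph{unsatisfied} otherwise. Flipping the spins of
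a finite set $A$ changes the Ising Hamiltonian by
\begin{equation}\label{delta}
\Delta_A\Ham_\J(\eta)=2\sum_{e=\{x,y\}\in\Gamma_A}J_e\eta_x\eta_y .
\end{equation}
We call the flip \emph{uphill} if this number is positive.

\subsection{Dynamics}

A \emph{positive temperature profile} is a measurable function
$T:[0,\infty)\to(0,\infty)$. Put
\[
c_t(h)=\frac{1}{1+e^{2h/T(t)}} .
\]
Then $c_t$ is decreasing in $h$, takes values in $(0,1)$, and satisfies
$c_t(0)=1/2$.

Each $A\in\A_k$ carries a Poisson process of rate $1$, and each arrival
carries a \emph{mark} $U$, uniform on $[0,1]$. All of these are independent,
and $P$ denotes their joint law. The left-continuous process $\sigma(\cdot)$
with interactions $\J$, or \emph{$\J$-process}, obeys this rule at an arrival
of $A$ at time $t$:
\begin{equation}\label{rule}
A\text{ flips}\quad\Longleftrightarrow\quad
U<c_t\bigl(\Delta_A\Ham_\J(\sigma(t))\bigr).
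\end{equation}
This is the usual graphical construction \cite{Harris}. An update of $A$
reads only the spins within distance $1$ of $A$. Hence, when the dependence of
$\sigma_x(t)$ is traced backwards in time, the expected number of chains of
$n$ arrivals is at most $(Ct)^n/n!$, with $C=C(G,k)$. Almost surely, then,
each $\sigma_x(t)$ is computed from finitely many arrivals, whatever the
marks, the interactions and the initial spins.

In the \emph{$(k,\alpha,\gamma;T)$-model}, each $J_e$ equals $+1$ with
probability $\alpha$ and each $\sigma_x(0)$ equals $+1$ with probability
$\gamma$, independently of everything else. We denote the resulting
probability by $\mathbb P$. The density $\rho_\I$ is the limit, as
$\ell\to\infty$, of the proportion of sites of $B_\ell(v)$ that flip
infinitely often. We shall use the standard fact that
\begin{equation}\label{density}
\mathbb P(x\text{ flips infinitely often})>0\ \text{ for some }x\in V
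\quad\Longrightarrow\quad\rho_\I>0 .
\end{equation}
Indeed, the model is a translation-covariant function of i.i.d.\ data. By the
ergodic theorem, the fraction of the sites $x+z$, $z\in\{-n,\dots,n\}^d$, that
flip infinitely often converges a.s.\ to the probability in \eqref{density}.
Since $G$ is connected and periodic, there is a constant $C'$ such that these
sites lie in $B_{C'n}(v)$ and $|B_\ell(v)|\le C'\ell^d$, for all
$n,\ell\geq1$. This gives \eqref{density}.

\section{Proof that $\rho_\I>0$}

Fix an initial configuration, interactions $\J$ and $\J'$, and a time
$M\geq0$. The \emph{switched process} $\sigma^M(\cdot)$ applies the rule
\eqref{rule} with $\J$ before time $M$, and with $\J'$ from time $M$ on.

\begin{lemma}\label{switch}
Let $T$ be positive, and let $\J=\J'$ outside $E(B)$ for a finite set
$B\subset V$. Then the laws of the switched process and of the $\J'$-process,
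with the same initial configuration, have the same null sets.
\end{lemma}

\begin{proof}
Call an arrival \emph{special} if it occurs before time $M$ and its set meets
$B$. At all other arrivals the two processes obey the same rule. Condition on
all the arrival times and on the marks of the non-special arrivals. The
special arrivals are a.s.\ finite in number, say $n$, and their marks remain
independent and uniform.

For $a\in\{0,1\}^n$, let $\omega^a$ be the trajectory that flips at the $i$-th
special arrival exactly when $a_i=1$, and obeys the common rule at the
non-special arrivals. Each of the two processes is one of these $2^n$
trajectories. It equals $\omega^a$ with conditional probability
\[
\prod_{i=1}^n q_i^{\,a_i}(1-q_i)^{1-a_i},
\]
where $q_i$ is the threshold in \eqref{rule} at the $i$-th special arrival,
computed along $\omega^a$ with $\J$ for the switched process and with $\J'$
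for the other one. In both cases the product is positive, since $0<q_i<1$. So
the two conditional laws have the same null sets, and the lemma follows by
integration.
\end{proof}

We now recall the two hypotheses introduced in \cite{CDS}.

\begin{definition}\label{fast}
The profile $T$ is \emph{fast decreasing to zero} if, for all $k$, $\J$ and
$x\in V$,
\[
\lim_{M\to\infty}\ \sup_{\eta\in\{-1,+1\}^V}
\mathbb E\bigl(N_x(M)\mid\sigma(M)=\eta\bigr)=0 ,
\]
where $N_x(M)$ is the number of uphill flips of sets containing $x$ that the
$\J$-process makes during $[M,\infty)$.
\end{definition}

\begin{definition}\label{stable}
A $d$-graph is \emph{$k$-stable} if it has a vertex $v$ of even degree such
that
\begin{itemize}
\item $d_x\ge3$ for every neighbour $x$ of $v$;
\item $|\Gamma_A|>d_v$ for every $A\in\A_k$ with $|A|\ge2$ and
$\Gamma_A\cap\Gamma_v\neq\emptyset$.
\end{itemize}
\end{definition}

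These are the $k$-stable $d$-$\mathcal E$ graphs of \cite{CDS}, where the
condition $\Gamma_A\cap\Gamma_v\ne\emptyset$ is written as
$v\in\partial A\cup\partial^{ext}A$. From now on we fix such a vertex $v$ and
set $B=B_{k+1}(v)$.

\begin{lemma}\label{cage}
For all $\J\in\{-1,+1\}^E$ and $s\in\{-1,+1\}^B$ there exists $\J'$, equal to
$\J$ outside $E(B)$, with the following property. If $\eta=s$ on $B$,
$\eta'=\eta$ on $V\setminus\{v\}$ and $A\in\A_k$, then
\begin{itemize}
\item[(a)] $\Delta_A\Ham_{\J'}(\eta')=0$ when $A=\{v\}$;
\item[(b)] $\Delta_A\Ham_{\J'}(\eta')>0$ when $A\ne\{v\}$ and
$\Gamma_A\cap\Gamma_v\neq\emptyset$;
\item[(c)] $\Delta_A\Ham_{\J'}(\eta')\ge\Delta_A\Ham_\J(\eta)$ when
$\Gamma_A\cap\Gamma_v=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\J'$ on $E(B)$ so that, for the spins $s$, half of the edges at $v$
are unsatisfied and all the other edges of $E(B)$ are satisfied. Flipping $v$
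only exchanges the two halves, so the same description applies to $\eta'$.
This gives (a).

In case (b), the connected set $A$ contains $v$ or a neighbour of $v$. Hence
$A\subset B_k(v)$ and $\Gamma_A\subset E(B)$. So $\Gamma_A$ has at most
$d_v/2$ unsatisfied edges, and at most one if $A$ is a single neighbour $x$ of
$v$. Therefore
\begin{equation}\label{cost}
\Delta_A\Ham_{\J'}(\eta')\ge
\begin{cases}
2(d_x-2)&\text{if }A=\{x\},\\
2(|\Gamma_A|-d_v)&\text{if }|A|\ge2,
\end{cases}
\end{equation}
and both bounds are positive by Definition \ref{stable}.

In case (c), pass from $(\J,\eta)$ to $(\J',\eta')$ in the sum \eqref{delta}.
The terms with $e\in E(B)$ become $+1$, and the others do not change.
\end{proof}

\begin{theorem}[Cerqueti and De Santis]\label{main}
Let $k\in\mathbb N$, $\alpha\in(0,1)$ and $\gamma\in[0,1]$, and let $T$ be
positive and fast decreasing to zero. Then the $(k,\alpha,\gamma;T)$-model on
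a $k$-stable $d$-graph has $\rho_\I>0$.
\end{theorem}

\begin{proof}
We prove the following for every fixed $\J$ and every fixed initial
configuration.
\begin{itemize}
\item[$(*)$] \emph{For some $\J'$ equal to $\J$ outside $E(B)$, with positive
probability a site of $B$ flips infinitely often in the $\J'$-process.}
\end{itemize}
Since $\alpha\in(0,1)$, each of the finitely many choices of interactions on
$E(B)$ has positive probability, independently of all the other data. So the
theorem follows from $(*)$, Fubini's theorem and \eqref{density}.

Let $\sigma$ be the $\J$-process. We may assume that its spins in $B$ converge
a.s., for otherwise $\J'=\J$ will do. Choose $s\in\{-1,+1\}^B$ which is their
limit with probability $p>0$, and take $\J'$ from Lemma \ref{cage}. Build the
switched process $\sigma^M$ from the same arrivals and marks as $\sigma$, and
consider the events
\begin{align*}
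F_M&=\{\sigma(t)=s\text{ on }B\text{ for all }t\ge M\},\\
W_M&=\{\sigma^M\text{ makes an uphill flip of a set meeting }B
\text{ at some time }t\ge M\}.
\end{align*}
As $M\to\infty$ we have $P(F_M)\to p$. Given the past, $\sigma^M$ evolves from
time $M$ as a $\J'$-process, and $\J'$ does not depend on $M$. Hence
$P(W_M)\to0$, by Definition \ref{fast} applied to $\J'$ and to each $x\in B$.
Fix $M$ such that $P(F_M\setminus W_M)>0$.

We claim that, on $F_M\setminus W_M$,
\begin{equation}\label{agree}
\sigma^M(t)=\sigma(t)\ \text{ on }V\setminus\{v\},\qquad\text{for all }t\ge M .
\end{equation}
At time $M$ the two processes coincide. The update of a set disjoint from $B$
reads neither the spin at $v$ nor an interaction in $E(B)$, so agreement off
$v$ persists until the next arrival of a set $A$ meeting $B$. Such arrivals
are finite in number in bounded time intervals, and we treat them in order.
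At each of them $\sigma$ does not flip $A$, because $F_M$ occurs. Apply
Lemma \ref{cage} with $\eta=\sigma(t)$ and $\eta'=\sigma^M(t)$.
\begin{itemize}
\item In case (a), only the spin at $v$ can change.
\item In case (b), $\sigma^M$ does not flip $A$, because $W_M$ does not occur.
\item In case (c), $\sigma^M$ does not flip $A$, because it has the same mark
as $\sigma$ and its threshold in \eqref{rule} is no larger.
\end{itemize}
This proves \eqref{agree}.

By \eqref{agree} and Lemma \ref{cage}(a), on $F_M\setminus W_M$ the process
$\sigma^M$ flips $v$ at every arrival of $\{v\}$ after time $M$ whose mark is
below $1/2$. There are a.s.\ infinitely many of these. Thus $v$ flips
infinitely often with positive probability in the switched process. By
Lemma \ref{switch} the same is true in the $\J'$-process, which gives $(*)$.
\end{proof}

On the cubic lattice, the same proof dispenses with Definition \ref{fast}.

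\begin{theorem}\label{cubic}
Let $d\ge2$, $k\in\mathbb N$, $\alpha\in(0,1)$ and $\gamma\in[0,1]$. For every
positive temperature profile $T$, the $(k,\alpha,\gamma;T)$-model on
$\mathbb L_d$ has $\rho_\I>0$.
\end{theorem}

\begin{proof}
Call an arrival at time $t$ \emph{hot} if its mark is below $c_t(4d-4)$. The
hot arrivals of each set form a Poisson process of total mass
$m=\int_0^\infty c_t(4d-4)\,dt$.

Suppose that $m<\infty$. A finite connected set $A$ with $|A|\ge2$ contains
two adjacent sites. There are $2d-1$ axis-parallel lines meeting this pair, and
each contains at least two edges of $\Gamma_A$. So $|\Gamma_A|\ge4d-2$. It
follows that $\mathbb L_d$ is $k$-stable and that both bounds in \eqref{cost}
are at least $4d-4$. A flip in case (b) therefore requires a hot arrival. In
the proof of Theorem \ref{main}, replace $W_M$ by the event that some set
meeting $B$ has a hot arrival in $[M,\infty)$. Its probability tends to $0$
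because $m<\infty$, and the rest of the proof is unchanged.

Suppose that $m=\infty$. With positive probability, the product of the
interactions around a given unit square is $-1$. In that case every
configuration leaves an edge of the square unsatisfied. If the four spins of
the square converged, one edge $\{x,y\}$ would eventually stay unsatisfied,
so that $\Delta_{\{x\}}\Ham_\J(\sigma(t))\le4d-4$ for all large $t$. Then $x$
would flip at every late hot arrival of $\{x\}$, and a.s.\ there are
infinitely many of these. So some site of the square flips infinitely often,
and \eqref{density} applies.
\end{proof}

\section{Conclusions}

Each hypothesis of Theorem \ref{main} has a single role. Positivity of $T$
allows the interactions to be switched at a late time, $k$-stability makes the
flips in case (b) uphill, and fast decrease suppresses those flips. The
condition $\alpha\in(0,1)$ gives the new interactions positive probability.
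Periodicity serves only to bound the degrees and to obtain \eqref{density}, so
$(*)$ holds on any connected graph of bounded degree that has a vertex as in
Definition \ref{stable}.

Like the theorem of \cite{CDS}, our results do not cover $T\equiv0$. There a
flip allowed by $\J$ may be forbidden by $\J'$, and Lemma \ref{switch} fails.
The zero-temperature problem posed in \cite{GNS} for $d\ge3$ therefore
requires a further idea.

\end{document}
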